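\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Law}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[A Hurwitz condition for stochastic averaging]{A Hurwitz Condition for Stochastic Averaging on Infinite Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the second Bogolyubov theorem for stochastic differential equations in $\R^d$ with oscillating drift and oscillating noise, without smallness, monotonicity or non-degeneracy assumptions. The averaged equation is assumed to be dissipative at infinity, to have a single stationary distribution, and to have a negative Lyapunov exponent in the directions that the noise does not reach. Then the original equation has a unique bounded solution in law. This solution is exponentially stable, inherits the recurrence of the coefficients, and converges in distribution to the stationary solution uniformly on the real axis. For a smooth averaged equation our condition is also necessary for stability uniform in the time scale, and it follows from ergodicity in total variation with no rate. A counterexample shows that it cannot be replaced by exponential mixing in the weak topology.
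\end{abstract}

\maketitle

\section{Introduction}

The method of averaging replaces a rapidly oscillating system by an autonomous one. It was justified by Krylov, Bogolyubov and Mitropolsky \cite{BM} for ordinary equations and by Khasminskii \cite{Kh} for stochastic ones. The second Bogolyubov theorem concerns the whole real axis: near an equilibrium of the averaged equation with Hurwitz linearization, an almost periodic equation has exactly one bounded solution, which is almost periodic and stable. Cheban and Liu \cite{CL} obtained a stochastic version for Poisson stable semilinear equations with small Lipschitz constants. It was extended to strongly monotone equations in \cite{ChL,CLR}. In these works any two solutions driven by the same noise approach each other in mean square. Moreover, the diffusion coefficient in \cite{CL,ChL} is averaged in a mean-square sense, which forces an almost periodic coefficient to be independent of time. The covariance is averaged instead in \cite{KMF}, again under a smallness condition.

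Without contraction less is known. Chen and Liu \cite{ChenL} identify subsequential limits of bounded solutions. Mixing or stability properties of the averaged equation yield approximations that are uniform in time \cite{CDGOS,HK,XZ}. Such estimates do not by themselves show that the bounded solution is unique or recurrent. What has been missing is the stochastic counterpart of Bogolyubov's spectral condition.

This paper supplies that condition in finite dimensions. Linearize the averaged equation along its stationary solution, factor out the directions which can be reached by perturbing the noise, and let $\lambda_\perp$ be the growth rate of what remains. Without noise, $\lambda_\perp$ is the largest real part of an eigenvalue at the equilibrium. With elliptic noise it is $-\infty$. We call the averaged equation \emph{Hurwitz} if it has a single stationary distribution and $\lambda_\perp<0$.

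There are three results, all for averaged equations that are dissipative at infinity. The main one, Theorem \ref{main}, is the second Bogolyubov theorem under the Hurwitz condition. The coefficients are $C^1$, only the covariance of the noise is averaged, the noise may degenerate in any way, and the flow may be chaotic. Next, for a smooth averaged equation, the Hurwitz condition is necessary for the stability asserted in that theorem, and $-\lambda_\perp$ is the optimal exponent (Theorem \ref{nec}). So the second Bogolyubov theorem holds whenever the averaged equation is exponentially stable in distribution, or ergodic in total variation, whatever the reason (Corollary \ref{equiv}). Finally, it is not enough that all solutions of the averaged equation converge exponentially fast in distribution: a periodic force can then create infinitely many periodic solutions (Theorem \ref{counter}). Unlike \cite{CL}, we work in $\R^d$, we need differentiable coefficients, and our conclusions concern distributions only.

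Several ideas are borrowed. Compensating a displacement by a shift of the noise is the method of Hairer and Mattingly \cite{HM}; for finite-dimensional shifts see \cite{LL,Shi}. We pass from local to global contraction as in the weak Harris theorem \cite{HMS}. Negative exponents are known to give spectral gaps on H\"older functions for random maps \cite{BaM} and Wasserstein contraction along synchronous couplings \cite{Mon}. Transverse exponents govern unique ergodicity for diffusions on foliations \cite{DK}, and invariant manifolds of degenerate diffusions are studied in \cite{CCDO} under the UFG condition. The difficulty here is that the original and averaged equations have different noises, and the original one need not retain any geometric structure of the averaged one.

Section 2 contains the setting and averaging on finite intervals. Section 3 treats the linearized equation and Section 4 the nonlinear one. Necessity is proved in Section 5, and the counterexample is given in Section 6.

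\section{Preliminaries}

\subsection{Comparability by character of recurrence}

For a complete metric space $\mathcal X$, give $C(\R,\mathcal X)$ the compact-open topology. A function $\varphi\in C(\R,\mathcal X)$ is \emph{strongly comparable} with $\psi\in C(\R,\mathcal Y)$ if $\varphi(t_n+\cdot)$ converges whenever $\psi(t_n+\cdot)$ does. The following classes of functions are defined in \cite[Section 2.2]{CL}.

\begin{theorem}[Shcherbakov \cite{Sch}; see {\cite[Section 2.3]{CL}}]\label{sch}
Let $\varphi$ be strongly comparable with $\psi$. Each of the following properties passes from $\psi$ to $\varphi$: $\tau$-periodicity, quasi-periodicity with given frequencies, Bohr or Levitan almost periodicity, almost automorphy, Birkhoff recurrence, almost recurrence, Poisson stability.
\end{theorem}

We write $\Law$ for the law of a random variable, $\|\cdot\|_2$ for the norm of $L^2(\PP)$, and $\beta$ for the bounded Lipschitz metric on probability measures.

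\subsection{The equations}

Let $W$ be a cylindrical Wiener process on $\ell^2$. For $0<\eps\le1$ consider in $\R^d$
\begin{equation}\label{eq}
\dd X=F_\eps(t,X)\dd t+G_\eps(t,X)\dd W,
\end{equation}
together with the averaged equation
\begin{equation}\label{av}
\dd X=\bar F(X)\dd t+\bar G(X)\dd W.
\end{equation}
The diffusion coefficients take values in the operators $\ell^2\to\R^d$, with the Hilbert--Schmidt norm. We regard \eqref{av} as the case $\eps=0$ of \eqref{eq}. Let $X^\eps_{s,t}(x)$ be the solution equal to $x$ at time $s$, and $P^\eps_{s,t}(x)$ its law. For $\eps=s=0$ we write $X_t(x)$ and $P_t(x)$, and $P_t$ is also the Markov semigroup. The following conditions are assumed throughout.

\begin{enumerate}
\item[\textbf{(H1)}] $F_\eps,G_\eps$ are continuous, and $C^1$ in $x$. Uniformly in $t\in\R$ and $\eps\in[0,1]$, their values at $x=0$ are bounded, and their $x$-derivatives are bounded on $\R^d$ and uniformly continuous in $x$ on bounded sets.
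\item[\textbf{(H2)}] There is $\omega(\eps)\to0$ as $\eps\to0$ such that, for $0\le t-s\le1$ and all $x,y$,
\begin{gather*}
\Big|\int_s^t[F_\eps(r,x)-\bar F(x)]\dd r\Big|\le\omega(\eps)(1+|x|),\\
\Big|\int_s^t[G_\eps(r,x)G_\eps(r,y)^*-\bar G(x)\bar G(y)^*]\dd r\Big|\le\omega(\eps)(1+|x|)(1+|y|).
\end{gather*}
\item[\textbf{(H3)}] $\|X_t(x)\|_2\le C(e^{-ct}|x|+1)$ for some $C,c>0$ and all $t\ge0$, $x\in\R^d$.
\end{enumerate}

Condition (H3) holds, for instance, if $2\langle x,\bar F\rangle+|\bar G|^2\le-c|x|^2$ outside a ball. By (H1) there is $K>0$ with
\begin{equation}\label{lip}
\|X^\eps_{s,t}(x)-X^\eps_{s,t}(y)\|_2\le e^{K(t-s)}|x-y|.
\end{equation}

\begin{remark}
The principal case is $F_\eps=F(t/\eps,x)$, $G_\eps=G(t/\eps,x)$. It comes from $\dd X=\eps F\dd t+\sqrt\eps\,G\dd W$ by a change of time. Here (H2) follows from conditions (G1)--(G5) of \cite{CL} with a bounded linear part, which we include in $F$.

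It also holds whenever $t\mapsto(F,G)(t,\cdot)$ is Bohr almost periodic for the norm $\sup_x|f(x)|/(1+|x|)$. Indeed, let $m$ be the Haar measure of the hull, identify $L^2(m;\ell^2)$ with $\ell^2$, and put
\[
\bar F(x)=\int\tilde F(0,x)\,\dd m,\qquad \bar G(x)u=\int\tilde G(0,x)\,u(\tilde F,\tilde G)\,\dd m .
\]
These functions inherit (H1), and (H2) is the uniform convergence of the means of almost periodic functions.
\end{remark}

\subsection{Averaging on finite intervals}

The next lemma is classical in substance; see \cite{Kh} and \cite[Chapter 11]{SV}.

\begin{lemma}\label{fin}
For $n\in\mathbb N\cup\{\infty\}$ let $Y_n$ solve $\dd Y_n=b_n(t,Y_n)\dd t+\sigma_n(t,Y_n)\dd W$ on $[0,T]$ in a Euclidean space, with deterministic $Y_n(0)\to Y_\infty(0)$. Suppose that the coefficients are Borel and, uniformly in $(n,t)$, of linear growth and uniformly continuous in $y$ on bounded sets. Suppose that uniqueness in law holds for $n=\infty$ and that, for all $t,y$,
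\[
\int_0^t(b_n-b_\infty)(r,y)\dd r\to0,\qquad\int_0^t(\sigma_n\sigma_n^*-\sigma_\infty\sigma_\infty^*)(r,y)\dd r\to0.
\]
Then $Y_n\to Y_\infty$ in law on path space, and each moment of $\sup_t|Y_n(t)|$ is bounded in $n$.
\end{lemma}

\begin{proof}
Linear growth gives the moment bounds and $\E|Y_n(t)-Y_n(s)|^4\le C|t-s|^2$, hence tightness. Let $\mathcal A_n$ be the generators, $f\in C_c^\infty$, and $\psi_n=(\mathcal A_n-\mathcal A_\infty)f$. By equicontinuity, $\int_0^t\psi_n(r,y)\dd r\to0$ uniformly in $(t,y)$. Hence $\int_0^t\psi_n(r,Y_n(h\lfloor r/h\rfloor))\dd r\to0$ in $L^1$ for fixed $h>0$. As $h\to0$, this integral approaches $\int_0^t\psi_n(r,Y_n(r))\dd r$ in $L^1$, uniformly in $n$. So the latter tends to zero, and every limit point solves the martingale problem for $\mathcal A_\infty$.
\end{proof}

\begin{lemma}\label{mom}
There are $\eps_0,C_0,c_0>0$ such that
\[
\|X^\eps_{s,t}(x)\|_2\le C_0(e^{-c_0(t-s)}|x|+1)\qquad(0\le\eps\le\eps_0,\ s\le t,\ x\in\R^d).
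\]
\end{lemma}

\begin{proof}
Choose $t_0$ with $\|X_{t_0}(x)\|_2\le|x|/4+C$. By iteration, it suffices to show that $\|X^\eps_{s,s+t_0}(x)\|_2\le|x|/2$ for all small $\eps$, all $s$ and all large $|x|$. Suppose this fails along $\eps_n\to0$, $s_n$, and $x_n$ with $R_n=|x_n|\to\infty$.

The map $(\bar G\bar G^*)^{1/2}$ is Lipschitz, because $B\mapsto(BB^*)^{1/2}$ is Lipschitz for the Hilbert--Schmidt norm \cite{AY}. Along a subsequence, $x_n/R_n$ converges, and $\bar F(R_ny)/R_n$ and $(\bar G\bar G^*)^{1/2}(R_ny)/R_n$ converge locally uniformly to Lipschitz limits. By (H2) and Lemma \ref{fin}, the variables $X^{\eps_n}_{s_n,s_n+t_0}(x_n)/R_n$ and $X_{t_0}(x_n)/R_n$ converge in law to the same limit, with their second moments. This gives $1/2\le1/4$, a contradiction.
\end{proof}

\subsection{Bounded solutions and stability in distribution}

For a continuous function $c\ge0$ on $\R^{2d}$, let $\W_c(\nu,\nu')$ be the infimum of $\int c\,\dd\pi$ over the couplings $\pi$ of $\nu,\nu'$. Optimal couplings can be chosen measurably \cite[Corollary 5.22]{Vi}, so an inequality $\W_c(P(x),P(y))\le\theta c(x,y)$ for a kernel $P$ extends to measures and can be iterated. For $0<q\le1$ we write $\W_q$ when $c=1\wedge|x-y|^q$. This metric generates weak convergence.

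\begin{definition}
Equation \eqref{eq} is \emph{exponentially stable in distribution}, with exponent $\gamma>0$, if there are $q\in(0,1]$ and $C$ such that, for all $s\le t$ and $x,y$,
\begin{equation}\label{ES}
\W_q(P^\eps_{s,t}(x),P^\eps_{s,t}(y))\le C(1+|x|+|y|)\,e^{-q\gamma(t-s)}\,(1\wedge|x-y|^q).
\end{equation}
\end{definition}

This is weaker than exponential contraction in mean square, or in any of the usual Wasserstein distances.

By a \emph{bounded solution} we mean a weak solution $\varphi$ on $\R$ with $\sup_t\|\varphi(t)\|_2<\infty$. Its law is determined by the measures $\nu_t=\Law(\varphi(t))$, which satisfy $\nu_sP^\eps_{s,t}=\nu_t$. Conversely, every such family with bounded second moments comes from a bounded solution.

\begin{lemma}\label{bdd}
For $\eps\le\eps_0$ equation \eqref{eq} has a bounded solution, and every bounded solution satisfies $\|\varphi(t)\|_2\le C_0$. Equation \eqref{av} has a stationary distribution, and all of them have second moment at most $C_0^2$. If \eqref{ES} holds, the bounded solution is unique in law and
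\begin{equation}\label{attr}
\W_q(P^\eps_{s,t}(x),\Law(\varphi(t)))\le C(1+C_0+|x|)e^{-q\gamma(t-s)}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{mom}, a subsequence of $P^\eps_{-n,t}(0)$ converges for every integer $t$. By the Feller property the limits define a bounded solution. A stationary distribution exists by the Krylov--Bogolyubov argument. For the moment bounds, integrate $|x|^2\wedge R$ against $\nu_t=\nu_sP^\eps_{s,t}$ and let $s\to-\infty$, then $R\to\infty$. Integrating \eqref{ES} in $y$ against $\nu_s$ gives \eqref{attr}. Uniqueness follows by letting $s\to-\infty$.
\end{proof}

\section{The linearized averaged equation}

Along $X_t=X_t(x)$ consider the linear equation
\[
\dd J_t=D\bar F(X_t)J_t\,\dd t+D\bar G(X_t)[J_t]\,\dd W,\qquad J_0=I.
\]
The matrices $J_t$ are invertible. On bounded time intervals each of their moments is bounded uniformly in $x$, and $\E\|J_t\|^2\le de^{2Kt}$. Put $J_{s,t}=J_tJ_s^{-1}$ and
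\begin{gather*}
R_{s,t}=\operatorname{span}\{J_{r,t}\bar G(X_r)u:\ s\le r\le t,\ u\in\ell^2\},\\
N_{s,t}=\max_{|v|=1}\dist(J_{s,t}v,R_{s,t}).
\end{gather*}
We omit the index $s$ when $s=0$. Thus $R_t$ is the range of the Malliavin matrix, and $N_t$ measures the part of an initial displacement that no perturbation of the noise can cancel. Since $R_{s,t}=J_{r,t}R_{s,r}+R_{r,t}$,
\begin{equation}\label{sub}
N_{s,t}\le N_{s,r}N_{r,t}\qquad(s\le r\le t).
\end{equation}

\begin{definition}
Equation \eqref{av} is \emph{Hurwitz} if it has exactly one stationary distribution $\mu$ and
\[
\lambda_\perp:=\inf_{t>0}\frac1t\int\E\log N_t(x)\,\mu(\dd x)<0.
\]
The value $-\infty$ is allowed.
\end{definition}

\begin{remark}
Since $N_t\le\|J_t\|$, the number $\lambda_\perp$ is at most the top Lyapunov exponent. So an equation that contracts exponentially in mean square is Hurwitz. If $\bar G$ is onto at one point of $\operatorname{supp}\mu$, then $N_t=0$ on a set of positive measure and $\lambda_\perp=-\infty$.
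\end{remark}

\begin{example}
Let $Y$ be an elliptic diffusion in $\R^{d-1}$ satisfying (H1) and (H3), with stationary distribution $m$. Let $\dot Z=-Z+c(Y)\tanh Z$, where $0\le c\in C_b^2$ and $\int c\,\dd m<1$. Then $|Z_t|\le|Z_0|\exp\int_0^t(c(Y_r)-1)\dd r$. Hence $\mu=m\otimes\delta_0$ and $\lambda_\perp=\int c\,\dd m-1<0$. The system is not ergodic in total variation, $\sup c$ may be arbitrarily large, and the flow of $Y$ may be chaotic. The oscillating terms in \eqref{eq} need not preserve the hyperplane $\{Z=0\}$.
\end{example}

Until the end of Section 4 we assume that \eqref{av} is Hurwitz, and we fix $0<\gamma<\gamma_1<-\lambda_\perp$.

\begin{lemma}\label{lin}
There are $T>0$ and $p\in(0,1/2]$ such that, with $U(x)=1+2p|x|$ and $\theta=e^{-p\gamma_1T}$, we have $C_0e^{-c_0T}\le1/4$, $e^{pKT}\le2\theta$, and
\[
\E\big[N_T(x)^p\,U(X_T(x))\big]<\theta\,U(x)\qquad\text{for all }x\in\R^d.
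\]
\end{lemma}

\begin{proof}
For $m>0$ put $\hat N_{s,t}=N_{s,t}\vee e^{-m(t-s)}$ and $a_t(x)=\E\log\hat N_t(x)$. The functions $a_t$ are bounded, uniformly for bounded $t$. Since $\hat N$ also satisfies \eqref{sub}, we have $a_{t+s}\le a_t+P_ta_s$.

The number $N_t$ is the infimum of $\|J_t+\sum_iJ_{r_i,t}\bar G(X_{r_i})B_i\|$ over finite families of times $r_i\le t$ and linear maps $B_i:\R^d\to\ell^2$. So it is an upper semicontinuous function of the path $(X,J)$. This path is continuous in $x$ in probability, and the moment bounds show that $a_t$ is upper semicontinuous.

Take $\gamma_2\in(\gamma_1,-\lambda_\perp)$. Choose $\tau$, then $m$, so that $\int a_\tau\dd\mu<-\gamma_2\tau$. Then choose a bounded continuous $g\ge a_\tau/\tau$ with $\int g\,\dd\mu<-\gamma_2$. We claim that for all large $t$
\begin{equation}\label{semi}
\int_0^tP_rg(x)\dd r\le|x|-\gamma_2t\qquad\text{for all }x.
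\end{equation}
If this fails at $t_n\to\infty$ and $x_n$, then $|x_n|=O(t_n)$. By Lemma \ref{mom} the measures $\nu_n=t_n^{-1}\int_0^{t_n}P_r(x_n)\dd r$ have bounded first moments. Their limit points are stationary, so $\nu_n\to\mu$. This contradicts $\int g\,\dd\nu_n>-\gamma_2$.

For $T=(n+1)\tau$ and $0\le r\le\tau$ we have
\[
a_T\le a_r+\sum_{j=0}^{n-1}P_{r+j\tau}a_\tau+P_{r+n\tau}a_{\tau-r}.
\]
Averaging in $r$ and using \eqref{semi} gives $a_T(x)\le C+|x|-\gamma_2n\tau$. Fix $n$ so large that $C_0e^{-c_0T}\le1/4$ and that $L=\log\hat N_T+\gamma_1T$ satisfies $\E L\le|x|-2C_0-1$. Each moment of $e^{|L|}$ is bounded uniformly in $x$, and $\|X_T\|_2\le|x|/4+C_0$. Expanding $e^{pL}$, we obtain
\begin{align*}
\E[e^{pL}U(X_T)]&\le1+p\,\E L+2p\,\E|X_T|+Cp^2(1+|x|)\\
&\le U(x)-p(1+|x|/2)+Cp^2(1+|x|).
\end{align*}
Every sufficiently small $p$ therefore has the required properties.
\end{proof}

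We next realize this contraction by controls which also make sense for \eqref{eq}. Call $h:[0,T]\to\ell^2$ \emph{elementary} if it is a finite sum of terms $1_I(t)\bar G(z)^*e$, with $I$ an interval and $z,e\in\R^d$.

\begin{lemma}\label{ctrl}
Let $x\in\R^d$ and $|v|=1$. There are elementary functions $h_1,\dots,h_m$, orthonormal in $L^2([0,T],\ell^2)$, and a map $\Theta:\R^m\to\R^m$, constant on each of finitely many disjoint bounded rectangles and zero elsewhere, such that
\[
\E\big[|J_Tv+Z\Theta(\xi)|^p\,U(X_T)\big]<\theta\,U(x).
\]
Here $H(t)u=\sum_iu_ih_i(t)$, $\xi=\int_0^TH^*\dd W$ and $Z=\int_0^TJ_{r,T}\bar G(X_r)H(r)\dd r$.
\end{lemma}

\begin{proof}
If $\bar G\equiv0$, take $m=0$. Otherwise let $\mathcal U$ be the closed span of the vectors $\bar G(z)^*e$. The space $L^2([0,T],\mathcal U)$ has an orthonormal basis $(h_i)$ of elementary functions. Since $\bar G$ and its derivatives vanish on $\mathcal U^\perp$, the path $(X,J)$ is a measurable function of the variables $\xi_i=\int_0^T\langle h_i,\dd W\rangle$. Also, the vectors $Z_i=\int_0^TJ_{r,T}\bar G(X_r)h_i(r)\dd r$ span $R_T$.

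Let $u^l$ minimize $|J_Tv+\sum_{i\le l}u_iZ_i|^2+|u|^2/l$ over the ball of radius $l$ in $\R^l$. The norm $|J_Tv+\sum_iu^l_iZ_i|$ is at most $|J_Tv|$ and tends to $\dist(J_Tv,R_T)\le N_T$. By Lemma \ref{lin} and dominated convergence, the required inequality holds with $u^l$ in place of $\Theta(\xi)$, for some $l$. The bounded vector $u^l$ is an almost sure limit of uniformly bounded step functions of the stated kind, each depending on finitely many $\xi_i$. Apply dominated convergence again, and add zero components so that the dimensions agree.
\end{proof}

\section{Averaging principle for nonlinear stochastic differential equations}

The central step transfers the linear estimate to \eqref{eq}, uniformly over all small distances and all small $\eps$.

\begin{lemma}\label{loc}
There are $\delta\in(0,1]$ and $\eps_1\in(0,\eps_0]$ with the following property. For $0\le\eps\le\eps_1$, $s\in\R$ and $|x-y|\le\delta$, the laws $P^\eps_{s,s+T}(x)$ and $P^\eps_{s,s+T}(y)$ have a coupling $(X,Y)$ with
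\[
\E\big[1\wedge(|X-Y|^pU(X))\big]\le\theta\,|x-y|^pU(x).
\]
\end{lemma}

\begin{proof}
Suppose this fails along $\eps_n\to0$, $s_n$, $x_n$ and $y_n=x_n+r_nv_n$, where $0<r_n\to0$, $|v_n|=1$ and $v_n\to v$. We may assume that $|x_n|\to\infty$ or $x_n\to x$. In the first case use the same noise for both solutions. By the Cauchy--Schwarz inequality, \eqref{lip} and Lemma \ref{mom}, the expectation is at most
\[
r_n^pe^{pKT}\big(1+2p(|x_n|/4+C_0)\big)\le(\theta/2+o(1))\,r_n^pU(x_n),
\]
a contradiction. So let $x_n\to x$, and take $H,\Theta$ from Lemma \ref{ctrl}. Write $\Theta=\sum_j\Theta_j1_{A_j}$, where the sets $A_j$ are the rectangles and the complement of their union.

\emph{Step 1: oscillating controls.} Put $(F_n,G_n)(t,\cdot)=(F_{\eps_n},G_{\eps_n})(s_n+t,\cdot)$. In a fixed expression for $H$, replace each $\bar G(z)$ by $G_n(t,z)$, and call the result $H_n'$. By (H2), $\Gamma_n=\int_0^T(H_n')^*H_n'\dd t\to I$. For large $n$ put
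\[
H_n=H_n'\Gamma_n^{-1/2},\qquad\xi_n(t)=\int_0^tH_n^*\dd W.
\]
Then $\xi_n:=\xi_n(T)$ is standard Gaussian. Let $X_n$ be the solution from $x_n$ with coefficients $F_n,G_n$. Let $Y_n^j$ be the solution from $y_n$ with $\dd W$ replaced by $\dd W+r_nH_n\Theta_j\dd t$. Then $\rho=\rho_n^j=(Y_n^j-X_n)/r_n$ satisfies $\rho(0)=v_n$ and
\begin{align*}
\dd\rho={}&\Big[\frac{F_n(t,X_n+r_n\rho)-F_n(t,X_n)}{r_n}+G_n(t,X_n+r_n\rho)H_n\Theta_j\Big]\dd t\\
&+\frac{G_n(t,X_n+r_n\rho)-G_n(t,X_n)}{r_n}\dd W .
\end{align*}

We apply Lemma \ref{fin} to the system $(X_n,(\rho_n^j)_j,\xi_n(\cdot))$. Linear growth and equicontinuity follow from (H1). To check the integral conditions at a fixed point of the state space, replace $G_n(t,X+r_n\rho)$ in the control term by $G_n(t,X)$. Replace also the difference quotients, and the derivatives of $\bar F,\bar G$, by difference quotients with a fixed step $r$. By (H1) the error is small, uniformly in $t$, for small $r$ and large $n$. Every entry of the drift and of the diffusion matrix is now a finite combination of entries of $F_n(t,z)$ and $G_n(t,z)G_n(t,z')^*$ at fixed points $z,z'$. The weights are convergent step functions of $t$ on a fixed partition. So (H2) applies.

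The limit system consists of \eqref{av}, the equation $\dd\xi=H^*\dd W$, and the linearized equations with forcing $\bar G(X)H\Theta_j\dd t$. It has a unique solution, and $\rho^j(T)=J_Tv+Z\Theta_j$. Put $Y_n=\sum_j1_{A_j}(\xi_n)Y_n^j(T)$. The boundaries of the $A_j$ are null and all moments are bounded, so
\begin{equation}\label{lim}
r_n^{-p}\,\E\big[|Y_n-X_n(T)|^pU(X_n(T))\big]\to\E\big[|J_Tv+Z\Theta(\xi)|^pU(X_T)\big]<\theta U(x).
\end{equation}

\emph{Step 2: correction of the law.} Let $\phi$ be the standard Gaussian density, $\phi_j=1_{A_j}\phi$, and $Y_n^\circ$ the unshifted solution from $y_n$ at time $T$. For bounded Borel $f$, the Cameron--Martin formula for each of the deterministic shifts gives
\[
\E f(Y_n)=\E\Big[f(Y_n^\circ)\sum_j\frac{\phi_j(\xi_n-r_n\Theta_j)}{\phi(\xi_n)}\Big].
\]
Each $\phi_j$ has bounded variation. Hence the total variation distance between $\Law(Y_n)$ and $\Law(Y_n^\circ)$ is at most $\sum_j\|\phi_j(\cdot-r_n\Theta_j)-\phi_j\|_{L^1}\le Cr_n$. On an enlarged space we can thus give $Y_n$ the correct law by changing it on an event of probability at most $Cr_n$. This adds at most $Cr_n=o(r_n^p)$ to the truncated cost. Together with \eqref{lim}, we obtain a contradiction.
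\end{proof}

Put $\kappa(x,y)=1\wedge(\delta^{-p}|x-y|^pU(x))$. Then
\begin{equation}\label{comp}
1\wedge|x-y|^p\le\kappa(x,y)\le C(1+|x|)(1\wedge|x-y|^p),
\end{equation}
and Lemma \ref{loc} gives
\begin{equation}\label{con}
\W_\kappa(P^\eps_{s,s+T}(x),P^\eps_{s,s+T}(y))\le\theta\,\kappa(x,y)\qquad\text{if }\kappa(x,y)<1.
\end{equation}
In particular, a step of length $T$ never increases $\W_\kappa$.

By the \emph{coupled chain} we mean the Markov chain $(X_n,Y_n)$ whose transitions are $\kappa$-optimal couplings of successive steps. The sequence $\kappa_n=\kappa(X_n,Y_n)$ is a supermartingale. With $\sigma=\inf\{n\ge0:\kappa_n=1\}$ we have
\begin{equation}\label{chain}
\PP(\sigma<\infty)\le\E\kappa_0,\qquad\E[\kappa_n;\sigma\ge n]\le\theta^n\E\kappa_0 .
\end{equation}
Hence $|X_n-Y_n|\to0$ with probability at least $1-\E\kappa_0$.

The next lemma shows that no aperiodicity assumption is needed.

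\begin{lemma}\label{small}
After decreasing $\eps_1$, there are $n_0\ge1$ and $\alpha>0$ such that
\[
\W_\kappa(P^\eps_{s,s+n_0T}(x),P^\eps_{s,s+n_0T}(y))\le1-\alpha
\]
whenever $0\le\eps\le\eps_1$, $s\in\R$ and $|x|+|y|\le8C_0$.
\end{lemma}

\begin{proof}
We first show that every ergodic invariant probability $\pi$ of $\Pi=P_T\otimes P_T$ equals $\mu\otimes\mu$. For $0\le h\le T$, the map $\pi\mapsto\pi_h=\pi(I\otimes P_h)$ is an affine bijection of the set of $\Pi$-invariant probabilities, with inverse given by $P_T\otimes P_{T-h}$. It preserves extreme points, so $\pi_h$ is ergodic.

Take an open set $O$ with $\pi(O)>0$, so small that $\kappa(x,y)<1$ and $\kappa(x',y')<1$ for all $(x,x'),(y,y')\in O$. For small $h$ we have $\pi_h(O)>0$. By the ergodic theorem there are points $(x,x'),(y,y')\in O$ from which the empirical measures of the $\Pi$-chain converge almost surely to $\pi$ and $\pi_h$, respectively. Run independent coupled chains for \eqref{av} from $(x,y)$ and $(x',y')$. By \eqref{chain}, the two resulting $\Pi$-chains are asymptotic with positive probability. Thus $\pi_h=\pi$ for small $h$, and so for all $h\ge0$.

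Since $\mu$ is unique, $t^{-1}\int_0^tP_h(z)\dd h\to\mu$ for every $z$. Averaging $\pi=\pi_h$ in $h$ shows that $\pi$ is a product with second factor $\mu$. By symmetry $\pi=\mu\otimes\mu$.

Consequently the Ces\`aro means of $\Pi^n\kappa(x,y)$ converge to $\int\kappa\,\dd(\mu\otimes\mu)<1$, for every $(x,y)$. By the Feller property, $\{|x|+|y|\le8C_0\}$ is covered by finitely many compact sets, on the $i$-th of which $\Pi^{n_i}\kappa\le1-2\alpha$, with $n_i\ge1$ and $\alpha>0$. By Lemma \ref{fin}, for small $\eps$ and all $s$, the independent coupling for \eqref{eq} has cost at most $1-\alpha$ there after $n_i$ steps. As $\W_\kappa$ does not increase, we may take $n_0=\max n_i$.
\end{proof}

\begin{theorem}\label{main}
Suppose that {\rm(H1)--(H3)} hold and that \eqref{av} is Hurwitz. Let $0<\gamma<-\lambda_\perp$. Then there is $\eps_1>0$ such that, for $0\le\eps\le\eps_1$:
\begin{enumerate}
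\item equation \eqref{eq} is exponentially stable in distribution with exponent $\gamma$, with $C$ and $q$ independent of $\eps$;
\item it has a bounded solution $\varphi_\eps$, unique in law, which attracts all solutions as in \eqref{attr}, and $\varphi_0$ is stationary;
\item the function $t\mapsto\Law(\varphi_\eps(t+\cdot))$, with values in the probability measures on $C(\R,\R^d)$, is strongly comparable with $t\mapsto(F_\eps,G_\eps)(t,\cdot)$, where the coefficients carry the topology of locally uniform convergence;
\item the convergence to the stationary solution is uniform on the real axis:
\[
\lim_{\eps\to0}\ \sup_{t\in\R}\ \beta\big(\Law(\varphi_\eps(t+\cdot)),\Law(\varphi_0)\big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All constants below are independent of $\eps$ and $s$. Write $Q_n(x)=P^\eps_{s,s+nT}(x)$ and $V=|x|+|y|$. Let $\theta_1=\max(\theta,1-\alpha)$, and choose $b>0$ with $\theta_1(1+2bC_0)<1$. Following \cite{HMS}, put $\tilde\kappa=\sqrt{\kappa\,(1+bV)}$. The Cauchy--Schwarz inequality and Lemma \ref{mom} give
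\[
\W_{\tilde\kappa}(Q_{n_0}(x),Q_{n_0}(y))^2\le\W_\kappa(Q_{n_0}(x),Q_{n_0}(y))\,\big(1+bV/4+2bC_0\big).
\]
If $V\le8C_0$, the right side is at most $\theta_1(1+2bC_0)\tilde\kappa^2$, by \eqref{con} and Lemma \ref{small}. If $V>8C_0$, it is at most
\[
\kappa\,(1+bV/2)\le\frac{1+4bC_0}{1+8bC_0}\,\tilde\kappa^2 .
\]
So $n_0$ steps contract $\W_{\tilde\kappa}$ by a fixed factor. Since $\kappa\le\tilde\kappa$ and $\W_\kappa$ does not increase, there are $C,c>0$ with
\[
w_n:=\W_\kappa(Q_n(x),Q_n(y))\le\min\{\kappa(x,y),\,Ce^{-cn}\tilde\kappa(x,y)\}.
\]

To reach the exponent $\gamma$, write $n=n_1+n_2$ with $n_2=\lfloor n\gamma/\gamma_1\rfloor$, and put
\[
q=\min\Big\{\frac p2,\ \frac{c(1-\gamma/\gamma_1)}{\gamma T}\Big\}.
\]
Start the coupled chain at time $s+n_1T$ from a $\kappa$-optimal coupling, and run it for $n_2$ steps. By \eqref{comp}, \eqref{chain} and Jensen's inequality,
\begin{align*}
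\W_q(Q_n(x),Q_n(y))&\le w_{n_1}+(\theta^{n_2}w_{n_1})^{q/p}
\le Ce^{-cn_1}\tilde\kappa+e^{-q\gamma_1n_2T}\kappa^{q/p}\\
&\le C(1+V)e^{-q\gamma nT}(1\wedge|x-y|^q).
\end{align*}
By \eqref{lip}, a remaining time interval shorter than $T$ costs a factor at most $e^{qKT}$. This proves (1), and (2) follows from Lemma \ref{bdd}.

Suppose that $(F_\eps,G_\eps)(t_n+\cdot,\cdot)$ converges locally uniformly. The limit coefficients are Lipschitz in $x$. By Lemma \ref{fin}, solutions of the translated equations converge in law to those of the limit equation whenever the initial points converge. Hence the limit equation satisfies \eqref{ES} and has at most one bounded solution in law. Since $\|\varphi_\eps(t)\|_2\le C_0$, the same convergence shows that the laws of $\varphi_\eps(t_n+\cdot)$ are tight, and that each limit point is the law of a bounded solution of the limit equation. So these laws converge. The shift is jointly continuous, so $\Law(\varphi_\eps(t_n+t+\cdot))$ converges locally uniformly in $t$. This proves (3).

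Finally, let $\eps_n\to0$ and let $t_n$ be arbitrary. The same argument, with \eqref{av} as the limit equation, gives $\Law(\varphi_{\eps_n}(t_n+\cdot))\to\Law(\varphi_0)$. This is (4).
\end{proof}

\begin{coro}\label{rec}
Under the conditions of Theorem \ref{main}, let $\eps\le\eps_1$. If $(F_\eps,G_\eps)$ has one of the properties listed in Theorem \ref{sch}, then $\varphi_\eps$ has that property in distribution on path space.
\end{coro}

\begin{proof}
Combine Theorem \ref{sch} with Theorem \ref{main}(3).
\end{proof}

\section{Necessity of the Hurwitz condition}

Call \eqref{av} \emph{smooth} if $\bar F,\bar G$ are $C^\infty$ with bounded derivatives of every positive order. In this case $x\mapsto X_t(x)$ is a flow of $C^\infty$ diffeomorphisms, whose derivatives are continuous in $(t,x)$ and, like $J_t^{-1}$, have locally bounded moments. Solutions also depend smoothly on finite-dimensional parameters; see \cite[Chapter 4]{Ku}. In the next two lemmas we assume that \eqref{av} is smooth and that $P_t(x)\to\mu$ weakly for every $x$.

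Let $S=\operatorname{supp}\mu$. By the Feller property and continuity, almost surely $X_t(S)\subset S$ for all $t$. Let $E(x)$ be the smallest deterministic subspace that almost surely contains all the spaces $J_t^{-1}R_t$. It contains the range of $\bar G(x)$. It is the increasing union of the ranges of the matrices
\[
M_t(x)=\E\int_0^tJ_r^{-1}\bar G(X_r)\big(J_r^{-1}\bar G(X_r)\big)^*\dd r,
\]
which are smooth in $x$.

\begin{lemma}\label{bundle}
On $S$ the spaces $E(x)$ have constant dimension $k$ and are locally spanned by $k$ smooth vector fields. Almost surely $R_t\subset J_tE(x)=E(X_t(x))$ for all $x\in S$ and $t\ge0$. For the stationary solution, almost surely $R_t=E(X_t)$ for all large $t$.
\end{lemma}

\begin{proof}
The $\mathcal F_t$-measurable space $J_tE(x)$ contains the range of $J_{t,r}^{-1}\bar G(X_r)$ for all $r\ge t$. By the Markov property, $E(X_t)\subset J_tE(x)$ almost surely. Let $k=\max_S\dim E$. The open set $\{\dim E\ge k\}$ has positive $\mu$-measure, so it is reached from every point with positive probability. Hence $\dim E=k$ on $S$, and the inclusion is an equality. Near any point of $S$, suitable $k$ columns of some $M_t$ span $E$ on $S$. By continuity, the null set can be chosen independent of $x$ and $t$.

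Now let $X$ be stationary. Let $k'$ be the largest value that any of the nondecreasing variables $\dim R_t$ takes with positive probability, and fix such a time $t$. On the event $\{\dim R_t=k'\}$ the dimension cannot grow further, so $R_t$ contains the range of $J_{t,r}^{-1}\bar G(X_r)$ for all $r\ge t$. The Markov property gives $E(X_t)\subset R_t$ on this event. Thus $k'=k$.

The events $B_s=\{\dim R_{s,t}=k\text{ for some }t\}$ decrease in $s$ and have the same positive probability, so they coincide almost surely. Hence $f(x)=\PP(B_0\mid X_0=x)$ satisfies $P_sf=f$ $\mu$-almost everywhere, and $f$ is constant because $\mu$ is ergodic. Since $f(X_s)=\PP(B_0\mid\mathcal F_s)\to1_{B_0}$, we get $\PP(B_0)=1$.
\end{proof}

A \emph{plaque} is a smooth embedded $k$-dimensional submanifold which lies in $S$ and is everywhere tangent to $E$. By Lemma \ref{bundle}, the flow maps plaques to plaques.

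\begin{lemma}\label{plaque}
Suppose $k<d$. The union of the plaques is dense in $S$. If $x$ lies on a plaque, then $P_t(x)$ is carried by countably many plaques.
\end{lemma}

\begin{proof}
If $k=0$, the motion on $S$ is deterministic and there is nothing to prove. Let $k>0$. Choose $x_0\in S$, $t$, and bounded deterministic $h_1,\dots,h_k$ such that the vectors $\int_0^tJ_{r,t}\bar G(X_r)h_i\,\dd r$ are independent with positive probability. For $u\in\R^k$ let $\Phi(u)$ be the solution from $x_0$ at time $t$, with $\dd W$ replaced by $\dd W+\sum u_ih_i\dd r$. By the Cameron--Martin theorem and Lemma \ref{bundle}, $\Phi(u)\in S$ and $\partial_i\Phi(u)\in E(\Phi(u))$ almost surely. By continuity this holds for all $u$ at once. With positive probability $\Phi$ is an immersion at $0$, so a plaque exists. Its images under the flow are dense in $S$, because $P_t(x)\to\mu$.

Cover $S$ by countably many open sets $O$ with linear coordinates $(u,w)\in\R^k\times\R^{d-k}$, such that $E(z)$ is the graph of $A(z)$ for $z\in S\cap O$, with $A$ a smooth matrix function on $O$. A \emph{box} is such a chart together with an open ball $B\subset\R^k$ of rational centre $u_0$ and rational radius. Starting at $z=(u,w)$, solve $\dd w=A(u,w)\dd u$ along the segment from $u$ to $u_0$, and let $g(z)$ be the final value of $w$. The function $g$ is smooth on the open set where it is defined. If a plaque in $O$ is a graph over $B$, then $g$ is constant on it, and this constant determines the plaque.

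Let $x$ lie on a plaque $\Sigma$. Fix a realization of the flow and a time $r_0\ge0$. By the inverse function theorem with a parameter, there are a box, a neighbourhood $\Sigma'$ of $x$ in $\Sigma$, and a relatively open interval $I\subset[0,\infty)$ containing $r_0$, with the following property. For $r\in I$ the set
\[
\Sigma_r=X_r(\Sigma')\cap\{u\in B\}
\]
is a plaque in $O$, is a graph over $B$, and contains $X_r(x)$. Let $w(r)$ be the value of $g$ on $\Sigma_r$.

If $y\in\Sigma'$ and $X_r(y)\in\Sigma_r$, this remains true at nearby times. At these times $Dg\,\bar G$ vanishes at $X_r(y)$, because $\bar G$ is tangent to $\Sigma_r$. A continuous local martingale is constant on any interval where its quadratic variation is constant. So It\^o's formula, applied to countably many cutoffs of $g$, gives $\dot w(r)=(\mathcal Ag)(X_r(y))$, where $\mathcal A$ is the generator of \eqref{av}. Outside one null set, this holds for all boxes and all $y$ in a fixed countable dense subset of $\Sigma$. Letting $X_r(y)$ approach the point $(u_0,w(r))$ of $\Sigma_r$, we find
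\[
\dot w=(\mathcal Ag)(u_0,w)\qquad\text{on }I.
\]
This is a deterministic equation with smooth coefficients, which depends only on the box.

By compactness, $[0,t]$ can be divided into finitely many equal intervals, each contained in some $I$. There are countably many choices of the division and of the boxes. For a given choice, the plaque at the end of an interval is determined by the value of $w$ at its beginning. This value is taken by $g$ on an open piece of the preceding plaque (of $\Sigma$, for the first interval), hence at a point of a fixed countable dense subset of that plaque. By induction, the last plaque belongs to a deterministic countable family. It contains $X_t(x)$.
\end{proof}

\begin{theorem}\label{nec}
Let \eqref{av} be smooth and satisfy {\rm(H3)}.
\begin{enumerate}
\item If it is exponentially stable in distribution with exponent $\gamma$, then it is Hurwitz and $\lambda_\perp\le-\gamma$.
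\item If $P_t(x)$ converges in total variation to the same probability $\mu$ for every $x$, then it is Hurwitz and $\lambda_\perp=-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases there is a unique stationary distribution $\mu$ and $P_t(x)\to\mu$; for (1) use Lemma \ref{bdd}. If $k=d$, Lemma \ref{bundle} gives $\lambda_\perp=-\infty$. So assume $k<d$.

In case (2), a Gaussian initial law stays absolutely continuous under a flow of diffeomorphisms, and it converges to $\mu$ in total variation. So $\mu$ is absolutely continuous. But $P_t(x)$ is singular for all $t$ when $x$ lies on a plaque, a contradiction.

In case (1), let $x$ lie on a plaque, $|v|=1$ and $\eta,b>0$. Put $D=\dist(J_tv,E(X_t))$. By Lemma \ref{plaque} there is a set $\mathcal K$ with $\PP(X_t(x)\in\mathcal K)\ge1-\eta$ which is a finite disjoint union of compact subsets of plaques. For $0<r\le1/b$, the function $f_r(z)=(b\wedge r^{-1}\dist(z,\mathcal K))^q$ satisfies
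\[
|f_r(z)-f_r(z')|\le r^{-q}(1\wedge|z-z'|^q),\qquad\E f_r(X_t(x))\le\eta b^q .
\]
On the event $\{X_t(x)\in\mathcal K\}$ we have $\dist(X_t(x+rv),\mathcal K)\ge rD-o(r)$. Fatou's lemma gives
\[
\liminf_{r\to0}r^{-q}\,\W_q(P_t(x),P_t(x+rv))\ge\E(b\wedge D)^q-2\eta b^q .
\]
Let $\eta\to0$, then $b\to\infty$. By \eqref{ES}, $\E D^q\le C(1+2|x|)e^{-q\gamma t}$. By density, continuity of $E$ and Fatou's lemma, this holds for all $x\in S$.

Sum over an orthonormal basis of vectors $v$ and integrate against $\mu$. With the last assertion of Lemma \ref{bundle}, this shows that, for the stationary solution, $\PP(N_t>e^{-\gamma't})\to0$ for every $\gamma'\in(0,\gamma)$. The variables $t^{-1}\log^+N_t$, $t\ge1$, are uniformly integrable, because $\E N_t^2\le de^{2Kt}$. Hence $\lambda_\perp\le-\gamma'$, and we let $\gamma'\to\gamma$.
\end{proof}

\begin{coro}\label{equiv}
Let {\rm(H1)--(H3)} hold and let \eqref{av} be smooth. The following are equivalent:
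\begin{enumerate}
\item[(a)] \eqref{av} is Hurwitz;
\item[(b)] \eqref{av} is exponentially stable in distribution;
\item[(c)] \eqref{eq} is exponentially stable in distribution for all small $\eps>0$, with $C,q,\gamma$ independent of $\eps$.
\end{enumerate}
They hold, in particular, if \eqref{av} is ergodic in total variation as in Theorem \ref{nec}(2). When they hold, the conclusions of Theorem \ref{main} and Corollary \ref{rec} are valid, and the supremum of the possible exponents in {\rm(b)} and in {\rm(c)} is $-\lambda_\perp$.
\end{coro}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(c). Letting $\eps\to0$ by Lemma \ref{fin} gives (c)$\Rightarrow$(b), with the same exponent. The rest is Theorem \ref{nec}.
\end{proof}

\section{Exponential mixing is not sufficient}

Inequality \eqref{ES} contains a factor that vanishes as $y\to x$. We show that this factor cannot be dropped.

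\begin{theorem}\label{counter}
There are a smooth equation \eqref{av} in $\R^{12}$ satisfying {\rm(H3)}, and a smooth $2\pi$-periodic function $f:\R\to\R^{12}$ of mean zero, such that:
\begin{enumerate}
\item $\beta(P_t(x),\mu)\le C(1+|x|)e^{-ct}$ for all $t\ge0$ and $x$, with some probability $\mu$ and $C,c>0$;
\item for a dense set of $\eps\in(0,1)$, the equation
\[
\dd X=[\bar F(X)+f(t/\eps)]\dd t+\bar G(X)\dd W
\]
has infinitely many bounded solutions, with distinct laws, that are $2\pi\eps$-periodic in distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} The matrix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has the eigenvalue $\Lambda=(3+\sqrt5)/2$, with eigenvector $\mathbf e=((1+\sqrt5)/2,1)$. Let $M$ be the compact manifold obtained from $\R\times\T^2\times\T^2$, where $\T=\R/\mathbb Z$, by identifying $(\vartheta+1,y_1,y_2)$ with $(\vartheta,Ay_1,Ay_2)$. The vector fields
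\[
V_0=\partial_\vartheta,\qquad V_1=\Lambda^{-\vartheta}(0,\mathbf e,0),\qquad V_2=\Lambda^{-\vartheta}(0,0,\mathbf e)
\]
descend to $M$. Embed $M$ in $\R^{10}$ and let $\rho=\dist(\cdot,M)$. After a dilation, $\{\rho<4\}$ is a tubular neighbourhood, with projection $\mathrm{pr}$. Lift the $V_i$ to it by the normal connection, so that the lifts preserve $\rho$. Put $V_3(z)=\mathrm{pr}(z)-z$.

Take smooth functions $\chi,\psi$ with values in $[0,1]$ such that $\chi=1$ on $\{\rho\le2\}$, $\psi$ vanishes exactly on $\{\rho\le1\}$, and $\chi=0$, $\psi=1$ on $\{\rho\ge3\}$. Take $\alpha\in C_b^\infty(\mathbb C,\R)$ with $\alpha(\zeta)=\sqrt2+|\zeta|^2$ for $|\zeta|\le1$. On $\R^{10}\times\mathbb C$ consider the Stratonovich system
\begin{align*}
\dd z={}&[\chi(V_0+V_3)-(1-\chi)z]\dd t+\chi V_0\circ\dd W_1\\
&+\chi(V_1+\alpha(\zeta)V_2)\circ\dd W_2+\psi\circ\dd W_3,\\
\dd\zeta={}&(-\zeta+e^{it/\eps})\dd t,
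\end{align*}
where the $W_i$ are independent, $W_1,W_2$ are scalar and $W_3$ is ten-dimensional. The averaged equation is obtained by deleting $e^{it/\eps}$. It is smooth and satisfies (H3). It leaves the set $\mathcal D=\{\rho<1,|\zeta|<1\}$ forward invariant. There $\rho$ and $\zeta$ decay like $e^{-t}$, and a lift of $\mathrm{pr}(z)$ satisfies
\begin{equation}\label{torus}
\dd\vartheta=\dd t+\dd W_1,\qquad\dd(y_1,y_2)=\Lambda^{-\vartheta}(\mathbf e,\alpha(\zeta)\mathbf e)\,\dd W_2 .
\end{equation}

\emph{Step 2: mixing.} From any point we can steer $z$ into $\{\rho<2\}$ by a control in place of $W_3$, after which the drift carries the state into $\mathcal D$. By the Stroock--Varadhan support theorem, $\mathcal D$ is reached with positive probability. The probability $\PP(X_t(x)\in\mathcal D)$ is nondecreasing in $t$ and lower semicontinuous in $x$. So on any given ball it is bounded below for large $t$. With (H3), it follows that for some large $t$ and small $b>0$, the operator $P_t$ contracts the function $(1+b|x|)1_{\mathcal D^c}$ by a factor less than one. Thus $\PP(X_t(x)\notin\mathcal D)\le C(1+|x|)e^{-ct}$, and it suffices to prove (1) for $x\in\mathcal D$.

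Represent $\mathrm{pr}(z_t)$ by $(\vartheta_t-n,Y_t)$, where $n=\lfloor\vartheta_t\rfloor$ and $Y_t=(A^ny_1(t),A^ny_2(t))$. For $m=(m_1,m_2)\in\mathbb Z^4\setminus\{0\}$, equation \eqref{torus} gives
\[
\big|\E[e^{2\pi i\langle m,Y_t\rangle}\mid W_1]\big|
=\exp\Big(-2\pi^2\int_0^t\Lambda^{2(n-\vartheta_s)}\langle m_1+\alpha(\zeta_s)m_2,\mathbf e\rangle^2\dd s\Big).
\]
The number $\langle m_1+\sqrt2\,m_2,\mathbf e\rangle$ is a nonzero algebraic integer of the quartic field $\mathbb Q(\sqrt2,\sqrt5)$, with conjugates of size $O(|m|)$. So its modulus is at least $c|m|^{-3}$. Also $|\alpha(\zeta_s)-\sqrt2|\le e^{-2s}$. Hence, for large $t$, the squared scalar product in the integral is at least $ce^{-3t/10}$ when $|m|\le e^{t/20}$ and $t/4\le s\le t/2$.

Outside an event of probability at most $Ce^{-ct}$, we have $\vartheta_t-\vartheta_s\ge t/4$ for all $s\le t/2$. Since $\log\Lambda>0.9$, the Fourier coefficients with $0<|m|\le e^{t/20}$ are then at most $\exp(-ce^{t/10})$. Approximating Lipschitz functions by Fej\'er means, we see that the conditional law of $Y_t$ is within $Ce^{-ct}$ of Lebesgue measure in the metric $\beta$. Finally, $\vartheta_t$ modulo $1$ converges exponentially fast in total variation to the uniform law. This proves (1), with $\mu$ the measure $\dd\vartheta\,\dd y_1\dd y_2$ on $M\times\{0\}$.

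\emph{Step 3: periodic solutions.} The forced equation for $\zeta$ has the solution $\zeta(t)=e^{it/\eps}/(1+i/\eps)$. Along it $\alpha=\sqrt2+\eps^2/(1+\eps^2)$ is constant, so the motion \eqref{torus} on $M$ is autonomous. For a dense set of $\eps$ we have $\alpha=j/l$ with positive integers $j,l$. Then $jy_1-ly_2$ is constant along \eqref{torus}. For each periodic orbit $\mathcal O$ of $A$ on $\T^2$, the set $\{jy_1-ly_2\in\mathcal O\}$ is therefore a nonempty compact invariant subset of $M$, and it carries a stationary solution. There are infinitely many such sets, and they are disjoint. Pairing these solutions with $\zeta(t)$ proves (2).
\end{proof}

\begin{remark}
By (1), the averaged equation in Theorem \ref{counter} has a unique bounded solution in law. The proof of Theorem \ref{main}(4) then shows that all the periodic solutions converge to it uniformly on the real axis. So uniqueness fails in every neighbourhood of the stationary solution.
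\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether exponential mixing alone gives the \emph{existence} of an almost periodic solution for smooth almost periodic coefficients. Also, Lemmas \ref{lin}, \ref{loc} and \ref{small} use the local compactness of $\R^d$, and a version of Theorem \ref{main} for stochastic partial differential equations would need a substitute for it.
\end{remark}

\end{document}
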